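# Probing gauge-Higgs unification models at the first stage of the ILC with self-calibrated left-right asymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward-backward asymmetries of $b$ and $c$ quarks are expected to expose gauge-Higgs unification (GHU) benchmarks with $m_{KK}=19$ TeV once the International Linear Collider (ILC) has run at 500 GeV, and those with $m_{KK}=25$ TeV at 1 TeV. We show that the 250 GeV stage can reach both. Hadron and muon pairs are counted in the two main polarization runs and compared with $\gamma\gamma$, radiative-return and $WW$ events. This yields two observables in which the luminosities, the overall efficiencies and the weak mixing angle cancel exactly. No flavor tag or jet charge is needed. In a leading-order analytic projection with a stated error budget, all eight standard benchmarks differ from the Standard Model by more than $5\sigma$. The 25 TeV points give $5.9\sigma$ and $5.4\sigma$, and tolerate additional errors of only $5\times10^{-4}$. The 19 TeV points give at least $10\sigma$.

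**Keywords:** ILC · Gauge-Higgs unification · Beam polarization

## 1 Introduction

In GHU the Higgs boson is part of a five-dimensional gauge field, which protects its mass from large corrections. Warped realizations predict Kaluza-Klein (KK) vector bosons that couple strongly to one chirality of the electron. These bosons are too heavy to be produced at the ILC, but they interfere with the photon and the $Z$ in $e^-e^+\to f\bar f$.

Irles et al. [1] studied eight benchmarks using $A_{FB}^b$ and $A_{FB}^c$ in a full simulation of the ILD detector [2]. At 250 GeV (ILC250) the two $A$ models approach $5\sigma$, and the 13 TeV $B$ models give about $3\sigma$. The 19 TeV models require ILC500, and the 25 TeV models require ILC1000. This projection was adopted in Ref. [3], and the measurement has since been extended to strange quarks [4].

Polarized rates are also known to be sensitive. Funatsu et al. proposed the ratio of rates at opposite polarizations for the $A$ model [5]. They found effects of the $B$ model in fermion pairs detectable up to about 15 TeV [6], and studied Higgs production [7] and Bhabha scattering [8]. Those estimates use statistical errors. Generic $Z'$ fits assign a fixed systematic error to each channel [9]. At 25 TeV the signal is below one per cent, so the calibration of the beams and of $\sin^2\theta_W$ must be treated explicitly.

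The ingredients of our calibration are not new. Extracting polarizations from collision data goes back to Blondel [10], and simultaneous fits to several processes were developed in Refs. [11,12]. Radiative returns measure $A_e$ [13,14], and photon pairs have been proposed as a luminosity monitor [15]. Our contribution is a closed-form pair of null tests built from these samples, and the resulting reach of ILC250. We know of no earlier projection that includes these uncertainties and reaches all eight benchmarks at 250 GeV.

Section 2 gives the predictions and Section 3 the event samples. Section 4 constructs the observables and derives their errors. Section 5 presents the discrimination power, and Section 6 summarizes. No new simulation was performed. All numbers follow from the formulas below, published inputs and the stated assumptions.

## 2 Theory

### 2.1 Gauge-Higgs unification models

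We use the benchmarks of Ref. [1]. The points $A_1$ and $A_2$ have $m_{KK}=8.81$ and $10.3$ TeV. The points $B_1^\pm$, $B_2^\pm$ and $B_3^\pm$ have $m_{KK}=13$, $19$ and $25$ TeV, where the superscript is the sign of the lepton bulk masses. The KK bosons couple mainly to $e_R$ in the $A$ and $B^+$ models, and to $e_L$ in the $B^-$ models.

Let $x=\sin^2\theta_W$, $g_L^f=T_3^f-xQ_f$ and $g_R^f=-xQ_f$. In units of $e^2/s$, the amplitude for electron chirality $X$ and final chirality $Y$ is

$$
q^f_{XY}=-Q_f+\chi\,g^e_Xg^f_Y-\frac{s}{x}\,C^f_{XY},\qquad
C^f_{XY}=\sum_V\frac{g^X_{Ve}\,g^Y_{Vf}}{m_V^2+\Gamma_V^2}. \tag{1}
$$

The sum runs over $\gamma^{(1)}$, $Z^{(1)}$ and $Z_R^{(1)}$, with couplings in units of $e/\sqrt x$. For $x=0.2312$ and $\sqrt s=250$ GeV,

$$\chi=\frac{s}{x(1-x)(s-m_Z^2)}=6.489 .$$

In the error analysis $\chi$ is treated as a parameter independent of $x$.

The widths in Eq. (1) come from the constant-width propagators of Refs. [2,6]. Far below the resonances this convention understates the signal. We keep it so that our gain does not come from a change of convention.

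**The $A$ models.** Inserting Tables 1, 3 and 4 of Ref. [5] into Eq. (1) gives the following values, in TeV$^{-2}$.

| | $C^\mu_{RR}$ | $C^\mu_{RL}$ | $\sum_{u,c}C_{RR}$ | $\sum_{u,c}C_{RL}$ | $\sum_{d,s,b}C_{RR}$ | $\sum_{d,s,b}C_{RL}$ |
|---|---|---|---|---|---|---|
| $A_1$ | 0.1262 | −0.0041 | −0.1694 | 0.0026 | 0.1126 | −0.0378 |
| $A_2$ | 0.0829 | −0.0030 | −0.1113 | 0.0020 | 0.0716 | −0.0310 |

The $e_L$ terms change the results below by less than 1% and are dropped.

**The $B$ models.** Up to relative corrections of order $\theta_H^2$, where $\theta_H\le0.1$ is the Aharonov-Bohm phase, each coupling is an overlap factor $\kappa_f$ times a charge. The charges for $\gamma^{(1)}$, $Z^{(1)}$ and $Z_R^{(1)}$ are

$$
\sqrt x\,Q,\qquad \frac{T_3-xQ}{\sqrt{1-x}},\qquad \frac{(1-2x)T_{3R}-xQ_X}{\sqrt{(1-x)(1-2x)}} . \tag{2}
$$

Here $(T_{3R},Q_X)$ is $(0,-\frac12)$ for left-handed leptons, $(-\frac12,-\frac12)$ for right-handed leptons, and $(0,\frac16)$ for left-handed quarks.

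We take $\kappa_e$ and $\kappa_\mu$ from the $W^{(1)}$ couplings in Ref. [7], and neglect the slightly different profile of $Z_R^{(1)}$. Reversing the bulk mass exchanges the two chiral profiles, and the tabulated bulk masses of $B^+$ and $B^-$ agree in magnitude to 0.1% for $e$ and $\mu$. The same factors therefore apply to the right-handed leptons of $B^+$.

With $m=m_{Z^{(1)}}$, define $K=\kappa_e\kappa_\mu/m^2$ and $\omega_V=m^2/(m_V^2+\Gamma_V^2)$. Tables 4 and 6 of Ref. [7] give $\omega_{Z_R}\simeq1.04$ and the values below.

| Set | $m$ [TeV] | $\kappa_e$ | $\kappa_\mu$ | $K$ [TeV$^{-2}$] | $\omega_Z(B^-)$ | $\omega_Z(B^+)$ |
|---|---|---|---|---|---|---|
| 1 | 10.196 | 5.745 | 5.471 | 0.3023 | 0.628 | 0.744 |
| 2 | 14.886 | 5.858 | 5.585 | 0.1477 | 0.608 | 0.725 |
| 3 | 19.648 | 5.571 | 5.294 | 0.0764 | 0.663 | 0.771 |

For the KK photon, $\Gamma/m\simeq(\alpha/6)\sum N_cQ^2(\kappa_L^2+\kappa_R^2)\simeq0.3$. We use $\Gamma/m=1/3$, so $\omega_\gamma=0.9$. Summing the products of the charges (2) with these weights gives

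$$
\begin{aligned}
B^+:\quad & C^\mu_{RR}=K\,(0.2671+0.0695\,\omega_Z),\\
B^-:\quad & C^\mu_{LL}=K\,(0.2417+0.0940\,\omega_Z),\\
& C^{u_i}_{LL}=-y_iK\,(0.1499+0.1209\,\omega_Z),\\
& C^{d_i}_{LL}=y_iK\,(0.0582+0.1479\,\omega_Z),
\end{aligned} \tag{3}
$$

where $y_i=\kappa_{q_i}/\kappa_\mu$ for generation $i$.

For set 1, Eq. (4.1) of Ref. [6] gives $y_i=1.015,\ 0.982,\ 0.807$. We use these ratios for all three sets. The analogous lepton ratios vary by about 0.2% between sets, and even a 10% change in $y_3$ would alter the hadronic signal by only 1.3%.

The opposite lepton chirality has $\kappa\simeq-0.22$. The resulting $LR$ and $RL$ terms nearly cancel in the muon asymmetry. In $B^-$, these terms and those of the right-handed quarks are per-cent corrections to the hadronic signal. We omit them. In $B^+$ the hadronic signal is small and depends on the down-quark brane parameters, so we do not use it.

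### 2.2 Left-right asymmetry predictions in GHU

Let $S_X=\sum(q_{XL}^2+q_{XR}^2)$. The sum contains one term for muons ($f=\mu$), and two up-type and three down-type flavors for hadrons ($f=h$). Define

$$\rho_f=S_L/S_R,\qquad A_f=\frac{\rho_f-1}{\rho_f+1}.$$

The Standard Model (SM) values are as follows.

| | $q_{LL}$ | $q_{LR}$ | $q_{RL}$ | $q_{RR}$ | $S_L$ | $S_R$ |
|---|---|---|---|---|---|---|
| $\mu$ | 1.4689 | 0.5967 | 0.5967 | 1.3469 | 2.514 | 2.170 |
| $u$ | −1.2700 | −0.3978 | −0.1478 | −0.8979 | 1.771 | 0.828 |
| $d$ | 1.0711 | 0.1989 | −0.3012 | 0.4490 | 1.187 | 0.292 |
| $h$ | | | | | 7.102 | 2.533 |

To first order in the KK exchange,

$$
\delta\ln\rho_f=-\frac{2s}{x}\left[\frac{\sum q_{LY}C_{LY}}{S_L}-\frac{\sum q_{RY}C_{RY}}{S_R}\right], \tag{4}
$$

where the sums run over flavors and $Y$, and $2s/x=0.5407$ TeV$^2$. The shifts, in per cent, are:

| | $A_1$ | $A_2$ | $B_1^-$ | $B_2^-$ | $B_3^-$ | $B_1^+$ | $B_2^+$ | $B_3^+$ |
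|---|---|---|---|---|---|---|---|---|
| $\delta\ln\rho_h$ | 4.56 | 3.01 | −2.36 | −1.14 | −0.612 | – | – | – |
| $\delta\ln\rho_\mu$ | 4.17 | 2.74 | −2.87 | −1.39 | −0.734 | 3.23 | 1.57 | 0.822 |

Two published results provide checks. At 80% electron polarization, our values lower the right-to-left muon ratio by 3.3% for $A_1$ and 2.2% for $A_2$, while Ref. [5] finds 3.4% and 2.2%. For $B_1^\pm$ they change the polarized muon cross section by up to 3.0%, while Ref. [7] finds about 3%.

These shifts show what $A_{FB}$ misses. In $B^-$ the new physics mainly rescales $q_{LL}$, which supplies over 90% of the hadronic $e_L$ rate. Such a rescaling nearly cancels in $A_{FB}$, but it enters $\rho_h$ in full.

## 3 Experimental framework

### 3.1 Running scenario

We use the two main ILC250 data sets of Ref. [1], with 900 fb$^{-1}$ each. Run 1 has $(P_{e^-},P_{e^+})=(-0.8,+0.3)$ and run 2 has $(+0.8,-0.3)$. The effective polarization has magnitude $P=1.1/1.24=0.887$. Rapid helicity reversal interleaves the runs, so they share detector conditions and energy spectra.

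### 3.2 Event samples

Five disjoint samples are counted in each run.

- **Continuum hadrons ($h$).** We use the preselection of Ref. [1]. Its cross sections are 17.2 and 6.4 pb, its efficiency is 76%, and its background-to-signal ratios are 5.6% and 4.8%.
- **Continuum muons ($\mu$).** We require $|\cos\theta|<0.95$ and $s'>0.75\,s$. With $\alpha=1/128$ the Born cross sections are 2.46 and 2.16 pb. The acceptance is 0.927, the radiative factor is 0.92 (Section 3.3), and the efficiency is about 0.98 [9]. Their product is 0.84, and we use 0.80.
- **Radiative returns ($Z$).** We assume a tight selection around the $Z$ peak that keeps about a quarter of the $\gamma q\bar q$ events of Ref. [1]. Their asymmetry is $A_Z=(1-4x)/(1-4x+8x^2)$, up to calculable corrections.
- **Photon pairs ($\gamma$).** For $|\cos\theta|<c=0.95$ the unpolarized cross section is $(2\pi\alpha^2/s)[\ln\frac{1+c}{1-c}-c]=5.66$ pb, and polarization multiplies it by 1.24. We assume 70% efficiency. Parity gives $A_\gamma=0$ in QED.
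- **$WW\to\mu\nu q\bar q'$ ($W$).** The fully polarized four-quark cross sections are 14866 and 137 fb [2], so $A_W=0.982$. We multiply them by the ratio of branching fractions, 0.32, and assume 50% efficiency.

Let $n_{1j}$ and $n_{2j}$ be the background-subtracted counts and $r_j=n_{1j}/n_{2j}$. The table gives the errors on $\ln r_j$, with the systematic terms explained in Section 4.4.

| $j$ | $n_{1j}$ | $n_{2j}$ | stat. [$10^{-3}$] | syst. [$10^{-3}$] |
|---|---|---|---|---|
| $h$ | $1.17\times10^7$ | $4.37\times10^6$ | 0.57 | 0.5 |
| $\mu$ | $1.77\times10^6$ | $1.56\times10^6$ | 1.10 | 0.3 |
| $Z$ | $1.2\times10^7$ | $0.9\times10^7$ | 0.44 | 0.5 |
| $\gamma$ | $4.4\times10^6$ | $4.4\times10^6$ | 0.67 | 0.3 |
| $W$ | $1.25\times10^6$ | $8.6\times10^4$ | 3.5 | 5 |

### 3.3 Initial-state radiation

The signal (4) is proportional to the reduced energy $s'=(1-z)s$. We use the leading-logarithmic radiator [16]

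$$\beta z^{\beta-1}\left(1+\tfrac34\beta\right)-\beta\left(1-\tfrac z2\right),\qquad\beta=0.117,$$

weighted by $\sigma\propto1/s'$. For $z<0.25$ it integrates to 0.92, with $\langle z\rangle=0.026$. For $z<0.5$ it gives $\langle z\rangle=0.055$.

The hadronic acollinearity cut restricts $z$ to below 0.26 at $\cos\theta=0$ and below 0.50 at $|\cos\theta|=0.9$. Beamstrahlung lowers the mean $s'$ by about a further 2.6% [17]. We therefore multiply all signals by $\eta=0.92$.

## 4 Reconstruction of the self-calibrated observables at ILC250

### 4.1 Cancellation of the beam parameters

For negligible electron mass, all five processes come from the initial states $e_L^-e_R^+$ and $e_R^-e_L^+$. If the selections are the same in both runs, the expected counts are

$$
n_{1j}=\Lambda_1\tau_j(1+P_1A_j),\qquad n_{2j}=\Lambda_2\tau_j(1-P_2A_j). \tag{5}
$$

Here $\tau_j$ is the sum of the two selected chiral cross sections and $A_j$ is their asymmetry. The quantities $\Lambda_k$ and $P_k$ parametrize the two helicity-weighted luminosities of run $k$. We do not assume $\Lambda_1=\Lambda_2$ or $P_1=P_2$.

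For fermion pairs, $A_j$ does not depend on the angular acceptance. At fixed flavor and $s'$, the distribution in the pair rest frame is

$$q_{XX}^2(1+\cos\theta)^2+q_{XY}^2(1-\cos\theta)^2,\qquad Y\neq X.$$

A charge-blind efficiency $\varepsilon$ is even in $\cos\theta$. The selected rate is then $(q_{XX}^2+q_{XY}^2)\int\varepsilon\,(1+\cos^2\theta)$, and the integral is the same for both $X$. Only the $s'$ spectrum and the relative efficiencies of the quark flavors remain.

**Proposition 1.** For any luminosities, any polarizations with $P_1+P_2\ne0$, and any $\tau_j$,

$$
\Xi_f\equiv\frac{(r_f-r_W)(r_Z-r_\gamma)}{(r_f-r_\gamma)(r_Z-r_W)}
=\frac{(A_f-A_W)(A_Z-A_\gamma)}{(A_f-A_\gamma)(A_Z-A_W)} . \tag{6}
$$

*Proof.* Equation (5) gives

$$r_i-r_j=\frac{\Lambda_1}{\Lambda_2}\,\frac{(P_1+P_2)(A_i-A_j)}{(1-P_2A_i)(1-P_2A_j)} .$$

Each sample appears once in the numerator of $\Xi_f$ and once in the denominator. All factors except the differences $A_i-A_j$ therefore cancel. ∎

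For muons, the mixing angle nearly cancels too. Equation (1) gives $S_L-S_R=\chi(\frac14-x)(q_{LL}+q_{RR})$. Both $A_\mu$ and $A_Z$ thus contain the factor $1-4x$, which drops out of Eq. (6). The present error $\delta x=1.6\times10^{-4}$ [18] moves $\Xi_\mu$ by 0.08%, whereas $B_3^+$ moves it by about 5%.

### 4.2 Cancellation of the weak mixing angle

The hadronic asymmetry has no such common factor. We instead use one polarimeter value, $\hat P_1$, to eliminate $x$. With $R_j=r_j/r_\gamma$, define

$$
\hat P_2=\frac1{A_W}\left(1-\frac{1+\hat P_1A_W}{R_W}\right),\qquad
A_Z(\hat x)=\frac{R_Z-1}{\hat P_1+\hat P_2R_Z}, \tag{7}
$$

$$
T_f=\ln R_f-\ln\frac{1+\hat P_1A_f^{\rm SM}(\hat x)}{1-\hat P_2A_f^{\rm SM}(\hat x)},\qquad f=h,\mu . \tag{8}
$$

For the linear expansion we need, with $A=A_j$,

$$a_j=\frac{A}{1+PA},\quad b_j=\frac{A}{1-PA},\quad k_j=\frac{P(1-A^2)}{1-P^2A^2},\quad \rho_j'=\frac{\partial\ln\rho_j}{\partial x}.$$

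We treat $A_W$ as an input and include its error in the $W$ systematic term.

**Proposition 2.**

(a) In the SM, with $\hat P_1=P_1$, the expected counts give $T_h=T_\mu=0$ for all $\Lambda_k$, $P_k$, $\tau_j$ and $x$.

(b) Let $\xi_j$ be the error on $\ln r_j$. To first order,

$$
T_f=\eta k_f\,\delta\ln\rho_f+\xi_f-c_Z\xi_Z-c_W\xi_W-c_\gamma\xi_\gamma-p\,(\hat P_1-P_1), \tag{9}
$$

where

$$
c_Z=\frac{k_f\rho_f'}{k_Z\rho_Z'},\quad c_W=\frac{b_f-c_Zb_Z}{b_W},\quad c_\gamma=1-c_Z-c_W,\quad p=a_f-c_Za_Z-c_Wa_W .
$$

(c) In the Gaussian limit, a fit to the ten counts and $\hat P_1$, with the parameters in (a) free, has $\chi^2_{\min}=T^{\sf T}V^{-1}T$. Here $V$ is the covariance matrix of $T=(T_h,T_\mu)$.

*Proof.* (a) By Eq. (5), $R_j=(1+P_1A_j)/(1-P_2A_j)$. Equations (7) are these relations for $j=W$ and $j=Z$, solved for $P_2$ and $A_Z$. Hence $\hat P_2=P_2$ and $\hat x=x$, and Eq. (8) vanishes.

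(b) Differentiating Eq. (5) gives

$$\delta\ln r_j=\delta\ln(\Lambda_1/\Lambda_2)+a_j\,\delta P_1+b_j\,\delta P_2+k_j\rho_j'\,\delta x .$$

By (a), the linearized $T_f$ is unchanged by each of these four variations. Invariance under $x$ fixes $c_Z$, invariance under $P_2$ fixes $c_W$, and invariance under $\Lambda_1/\Lambda_2$ fixes $c_\gamma$. Invariance under a common shift of $P_1$ and $\hat P_1$ fixes $p$. A new contribution to $\rho_f$ enters through $\partial\ln r_f/\partial\ln\rho_f=k_f$, reduced by $\eta$.

(c) There are eleven data and nine independent parameters, since a common factor in $\Lambda_{1,2}$ is absorbed by the $\tau_j$. Equations (5) and (7) determine all nine, so the Jacobian has rank nine. The gradients of $T_h$ and $T_\mu$ are independent and annihilate the Jacobian, so they span its left null space. In coordinates with unit covariance, $\chi^2_{\min}$ is the squared projection of the residuals on that space, which equals $T^{\sf T}V^{-1}T$. ∎

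The two observables therefore lose no information relative to a full fit of these data.

### 4.3 Estimation of $T_h$ and $T_\mu$

The derivatives $\rho_f'$ follow from $\partial q^f_{XY}/\partial x=\chi\,(g_Y^f-Q_fg_X^e)$.

| $j$ | $A_j$ | $a_j$ | $b_j$ | $k_j$ | $\rho_j'$ |
|---|---|---|---|---|---|
| $h$ | 0.4742 | 0.3338 | 0.8186 | 0.8355 | −10.71 |
| $\mu$ | 0.0733 | 0.0689 | 0.0784 | 0.8861 | −7.78 |
| $Z$ | 0.1496 | 0.1320 | 0.1724 | 0.8828 | −16.09 |
| $W$ | 0.9818 | 0.5248 | 7.606 | 0.1328 | – |

They give the following coefficients. The last column is $k_f\,\partial\ln\rho_f/\partial\ln\chi$.

| | $c_Z$ | $c_W$ | $c_\gamma$ | $p$ | $\partial T/\partial\ln\chi$ |
|---|---|---|---|---|---|
| $T_h$ | 0.630 | 0.0934 | 0.277 | 0.202 | 0.195 |
| $T_\mu$ | 0.486 | −0.0007 | 0.515 | 0.005 | 0.131 |

As Proposition 1 suggests, $T_\mu$ is almost independent of the polarimeters. It is also almost independent of the $WW$ sample.

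### 4.4 Systematic uncertainties

The following allowances are assumptions of the projection and are treated as independent.

**Hadronic selection.** The efficiency ratio $\varepsilon_d/\varepsilon_u$ enters $\ln r_h$ with coefficient $k_h(0.501-0.346)=0.13$, where the two numbers are the down-type fractions of $S_L$ and $S_R$. An error of 0.3% gives $0.39\times10^{-3}$.

We split the background into radiative and four-quark parts, using their polarization dependence in Table 2 of Ref. [1]. Their fractions are $(2.3\%,\,3.3\%)$ in run 1 and $(4.0\%,\,0.8\%)$ in run 2. Normalization errors of 1% then give $0.17\times10^{-3}$ and $0.25\times10^{-3}$. The total is $0.5\times10^{-3}$.

**Other samples.** We allow $0.3\times10^{-3}$ for backgrounds and run differences in the $\mu$ and $\gamma$ samples. Our total error on $\ln r_Z$ corresponds to $\delta A_Z=3.7\times10^{-4}$, compared with $2.5\times10^{-4}$ in the full simulation of Ref. [13]. The $W$ allowance corresponds to a 4% error on $\sigma_R/\sigma_L$.

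**Beam polarization.** We take the polarimeter design precision of 0.25% for each beam [19] and add the two effects linearly. This gives $\delta P_1=1.36\times10^{-3}$.

**Neutral-current normalization.** We take $\delta\chi/\chi=10^{-3}$, the precision of the leptonic $Z$ width [18].

Equation (9) now gives these contributions to $V$, in units of $10^{-6}$.

| | signal sample | $Z$ | $\gamma$ | $W$ | $P_1$ | $\chi$ | total |
|---|---|---|---|---|---|---|---|
| $V_{hh}$ | 0.580 | 0.176 | 0.042 | 0.326 | 0.075 | 0.038 | 1.24 |
| $V_{\mu\mu}$ | 1.297 | 0.105 | 0.145 | 0.000 | 0.000 | 0.017 | 1.56 |
| $V_{h\mu}$ | 0 | 0.136 | 0.078 | −0.002 | 0.002 | 0.026 | 0.24 |

Hence

$$\Delta T_h=1.11\times10^{-3},\qquad \Delta T_\mu=1.25\times10^{-3}, \tag{10}$$

with correlation 0.17.

## 5 Statistical discrimination power for GHU models at ILC250

A benchmark predicts $T_f=\eta k_f\,\delta\ln\rho_f$. Its separation from the SM is $d_f=|T_f|/\Delta T_f$ in one channel and $d=(T^{\sf T}V^{-1}T)^{1/2}$ in both. For $B^+$ we use only $T_\mu$. The main result is the following table, with $T$ in units of $10^{-3}$.

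| Model | $T_h$ | $T_\mu$ | $d_h$ | $d_\mu$ | $d$ | Ref. [1] |
|---|---|---|---|---|---|---|
| $A_1$ | 35.1 | 34.0 | 32 | 27 | **39** | near $5\sigma$ at ILC250 |
| $A_2$ | 23.2 | 22.3 | 21 | 18 | **25** | near $5\sigma$ at ILC250 |
| $B_1^-$ | −18.2 | −23.4 | 16 | 19 | **23** | about $3\sigma$ at ILC250 |
| $B_1^+$ | – | 26.4 | – | 21 | **21** | about $3\sigma$ at ILC250 |
| $B_2^-$ | −8.7 | −11.4 | 7.9 | 9.1 | **11** | needs ILC500 |
| $B_2^+$ | – | 12.8 | – | 10 | **10** | needs ILC500 |
| $B_3^-$ | −4.7 | −6.0 | 4.2 | 4.8 | **5.9** | needs ILC1000 |
| $B_3^+$ | – | 6.7 | – | 5.4 | **5.4** | needs ILC1000 |

All eight benchmarks exceed $5\sigma$ at 250 GeV. Quark pairs alone, without flavor or charge identification, suffice for $A_1$, $A_2$, $B_1^-$ and $B_2^-$.

If $d^2$ for $B_3^-$ is instead converted to a probability with two degrees of freedom, the result is $5.6\sigma$. Removing the constant widths from Eq. (1) raises $B_3^+$ to $6.0\sigma$ and $B_3^-$ to $7.3\sigma$, and $B_3^-$ then reaches $5.5\sigma$ from hadrons alone.

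### 5.1 Requirements on the $Z$-fermion couplings

Our null hypothesis is the SM, whose $Z$ couplings are fixed by $x$ and $\chi$. Since $x$ cancels, no $Z$-pole run is needed.

The $Z$ couplings of the benchmarks are within about $10^{-3}$ of the SM [1]. A shift of the effective mixing angle is absorbed by $\hat x$. A common rescaling by $10^{-3}$ in the unfavorable direction leaves $B_3^-$ at $5.5\sigma$ and $B_3^+$ just above $5\sigma$.

Reference [1] uses a wider null hypothesis, in which individual couplings vary within their measurement errors. To compare on that footing, we leave the quark couplings completely free and discard $T_h$.

Equation (1) gives $\delta\ln\rho_\mu=0.770\,\delta\ln g_L^\mu-0.622\,\delta\ln g_R^\mu$. At fixed partial width, an error on the $Z$-pole muon asymmetry parameter $\mathcal A_\mu$ therefore shifts $T_\mu$ by $0.62\,\delta\mathcal A_\mu$. Radiative returns should give $\delta\mathcal A_\mu\simeq10^{-3}$ [14], so that $\Delta T_\mu=1.40\times10^{-3}$.

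Under this wider hypothesis, all six benchmarks up to 19 TeV remain above $8\sigma$. The points $B_3^-$ and $B_3^+$ fall short of discovery, at $4.3\sigma$ and $4.8\sigma$.

### 5.2 Importance of the calibration samples

Suppose $r_h$ and $r_\mu$ were used directly, with the polarimeters, the present value of $x$, and a perfectly known luminosity ratio. The calibration errors would be $(a_f+b_f)\,\delta P$, for correlated polarimeter errors, and $k_f|\rho_f'|\,\delta x$. The total errors would rise to $2.3\times10^{-3}$ for hadrons and $1.6\times10^{-3}$ for muons. The 25 TeV points would then give only $3.7\sigma$ and $4.2\sigma$.

GHU has little effect on the calibration samples. There is no tree-level KK contribution to $e^-e^+\to\gamma\gamma$. On the $Z$ peak the contact term is suppressed, relative to the continuum, by about $m_Z\Gamma_Z/s=0.004$.

In the $B$ models the $WW$ cross section changes by 0.5–1.5%, depending on polarization [20]. A 1% change in $r_W$ moves $T_h$ by 5% of the $B_1^-$ signal, and the effect decouples with $m_{KK}$. In the $A$ models, even a 10% change in $\sigma_R/\sigma_L$ would move $T_h$ by only $1.2\times10^{-3}$.

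### 5.3 Tolerance to further uncertainties

Like Ref. [1], we work at leading order and assign no error for missing higher orders. An analysis of data must include electroweak corrections to every $A_j$, including a small nonzero $A_\gamma$. Proposition 1 already allows for these, provided Eq. (5) holds.

To quantify the required accuracy, add an independent error $\Delta$ to each observable. The separation remains at least $5\sigma$ up to the following values.

| | $B_3^+$ | $B_3^-$ | $B_2^\pm$ |
|---|---|---|---|
| $\Delta$ | $0.48\times10^{-3}$ | $0.8\times10^{-3}$ | $2.2\times10^{-3}$ |

The 19 TeV result thus has a comfortable margin. The 25 TeV result will probably require two-loop electroweak predictions. For $B_3^+$ it also requires the overall muon factor, taken as 0.80, to exceed 0.67.

### 5.4 Discrimination power between GHU models

Within the $B$ models, the sign of $T_\mu$ gives the sign of the lepton bulk masses. Applying $d$ to differences between the predictions, 26 of the 28 pairs of benchmarks are separated by more than $5\sigma$. The exceptions are $(B_2^+,B_3^+)$ at $4.9\sigma$ and $(A_2,B_1^+)$ at $3.2\sigma$, both evaluated with muons alone. In Ref. [1], nearly complete separation requires 500 GeV or more.

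## 6 Summary and outlook

Ratios of event counts between the two ILC polarization runs can be calibrated with three further samples from the same data. The luminosities, overall efficiencies and weak mixing angle cancel exactly. Only a weak dependence on one polarimeter value remains.

With the stated error budget, ILC250 separates all eight GHU benchmarks from the SM by more than $5\sigma$. This includes the 25 TeV points, for which the forward-backward analysis requires 1 TeV collisions. If the individual $Z$ couplings are also allowed to vary, ILC250 still covers the 19 TeV points, which previously required 500 GeV.

The cancellations are exact consequences of Eq. (5). The significances are projections that rest on assumed efficiencies and systematic errors, and these should be tested in full simulation. Tau pairs, the same-sign polarization runs and the quark forward-backward asymmetries have not been used and would add sensitivity.
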